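# Meromorphic c = 24 Theories from Two Trace Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unitary chiral conformal field theories with central charge 24 and at least one spin-1 current. Modular invariance, rationality and finite generation are not assumed. We prove a sharp inequality between the dimensions of the first two excited levels and the traces of the quadratic Casimir operator over them. Equality holds exactly for the 70 theories with currents on Schellekens' list and for the theory of the root lattice $D_{24}$. With this single exception, two of Schellekens' lowest trace identities therefore imply modular invariance and the whole classification.

## 1. Introduction

Modular invariance is a condition on the entire spectrum of a conformal field theory. The classification of the meromorphic theories with $c=24$ nevertheless rests mostly on what it implies for the two lowest excited levels. One may ask whether the logic can be reversed, so that a few numbers read off from these levels force a theory to be modular invariant.

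Schellekens [1] considered unitary, modular invariant, finitely generated chiral algebras with $c=24$ and $N>0$ spin-1 currents. He derived trace identities for the first two levels and found 70 possible spin-1 algebras. He also observed that every Kac–Moody algebra passing his second-level tests does have a modular invariant. The list was confirmed for vertex operator algebras in [2,3]. Work of many authors then showed that each entry belongs to exactly one theory; see [4] and the uniform treatments [5,6]. These 70 theories are unitary [7]. Uniqueness of the moonshine module, the case $N=0$, was recently proved by Dong, Jiang, Jing and Ren [8].

The modern form of the classification assumes that the algebra is *strongly rational* (simple, self-contragredient, of CFT type, rational and $C_2$-cofinite) and *holomorphic* (it is its only irreducible module). Carpi and Codogni [9] recognize the 70 theories in another way, from their partition functions in all genera.

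The aim of this paper is to replace these hypotheses, for unitary theories, by two numerical conditions. Let $V_n$ be the space of states of weight $n$. Let $\Omega=\sum_a a_0^2$, where $a$ runs over an orthonormal basis of Hermitian currents, and put $t_n=\mathrm{Tr}_{V_n}\Omega$. The three simplest identities of [1] give
$$\dim V_2=196884,\qquad t_1=\tfrac1{12}N(N-24),\qquad t_2+24\,t_1=32760\,N. \tag{1.1}$$
We will show that *every* unitary vertex operator algebra with $c=24$ and $N>0$ satisfies
$$2323\,\big(t_2+24t_1-32760N\big)\ \ge\ (\dim V_2-196884)\Big(476N+\tfrac{2132}{196883}(\dim V_2-1)\Big). \tag{1.2}$$
Equality holds only for the 70 meromorphic theories and for the root lattice theory $V_{D_{24}}$. It follows that the first identity in (1.1), together with *either* of the other two, characterizes these theories. One-sided versions of the identities are already enough. We do not even assume that the character converges. The enumeration of the holomorphic theories is quoted, not reproved.

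Several of the ideas have a history. Casimir vectors, and the relations that four-point functions impose on them, go back to Matsuo [10]. They were developed by Höhn and Tuite [11], and Tuite connected them with modular differential equations. In those works certain Casimir vectors are *assumed* to be Virasoro descendants of the vacuum. Casimir traces also occur in higher-genus partition functions, where crossing and positivity have been used to obtain constraints [12]. The passage from positivity to a sharp bound with a rigid equality case is modelled on the linear programming method for spherical codes [13].

When currents are present, the Casimir vectors of a meromorphic theory are not vacuum descendants. What vanishes are particular combinations of the primary parts of the first-level and second-level Casimir vectors, with coefficients taken from Eisenstein series. In section 2 we show that a positive combination of the squared norms of four such vectors is the difference of the two sides of (1.2). In section 3 we show that their vanishing forces rationality and puts a cubic equation on the weights of all modules. A Gauss sum then eliminates the non-trivial modules. Section 4 collects the consequences.

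## 2. Trace identities

Throughout, $V$ is a unitary vertex operator algebra [14] with $c=24$, $V_0=\mathbb C\mathbf 1$ and $\dim V_n<\infty$. Such an algebra is simple, and $L_1V_1=0$. The scalar product is antilinear in its first argument, with $\|\mathbf 1\|=1$ and $\|\omega\|^2=12$. For $a\in V_j$ we write $Y(a,z)=\sum_n a_nz^{-n-j}$.

For $j=1,2$ let $E_j$ be the space of Virasoro primaries of weight $j$. Thus $E_1=V_1$ and $V_2=\mathbb C\omega\oplus L_{-1}V_1\oplus E_2$. Put
$$N=\dim E_1,\quad M=\dim E_2,\quad \nu=196883,\quad \delta=\dim V_2-196884=N+M-\nu .$$
Each $E_j$ has an orthonormal basis $B_j$ of Hermitian fields, $a_n^\dagger=a_{-n}$.

The Lie algebra $V_1$ is reductive. Its simple ideals have dimensions $d_\ell$, dual Coxeter numbers $g_\ell$ and positive integer levels $k_\ell$. In these terms $t_1=\sum_\ell 2g_\ell d_\ell/k_\ell$.

### Casimir vectors

We take traces over two kinds of spaces $W$ of Virasoro primaries of a common weight $h$:

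* $W=E_1$ or $E_2$, where $\mathrm{Tr}_W X$ means $\sum_b(b,Xb)$ over an orthonormal basis;
* $W$ is the lowest weight space of an irreducible ordinary $V$-module.

In both cases put $f_W(v)=\mathrm{Tr}_W\,v_0$. The Virasoro Ward identity reads
$$f_W(L_{-n}v)=(-1)^n\big(\Delta+(n-1)h\big)f_W(v)\qquad(v\in V_\Delta,\ n\ge1). \tag{2.1}$$

Let $C^j_k\in V_k$ be the quasi-primary vector with $(C_k^j,v)=f_{E_j}(v)$ for all quasi-primary $v\in V_k$. Let $\Gamma^j_k$ be its orthogonal projection onto the Virasoro primaries.

For such $v$ and $a\in B_j$, skew symmetry gives
$$(a_{j-k}a,v)=(a,a_{k-j}v)=(-1)^k(a,v_0a).$$
Hence $(-1)^kC^j_k$ is the quasi-primary part of $\sum_{a}a_{j-k}a$. Skew symmetry of $Y(a,y)a$ shows that it vanishes for odd $k$. For even $k$ it is fixed by the antilinear PCT involution, so all scalar products of these vectors are real. By $sl_2$ covariance,
$$\sum_{a\in B_j}Y(a,y)a=\sum_{k\ \rm even}y^{k-2j}\sum_{s\ge0}\frac{(k)_s}{s!\,(2k)_s}\,y^sL_{-1}^sC^j_k , \tag{2.2}$$
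where only $s=0$ occurs for $k=0$.

For fixed $j$ and $W$, consider the rational function
$$G=(1-x)^{2j}\sum_{a\in B_j}\mathrm{Tr}_W\,Y(a,1)Y(a,x).$$
Its only possible poles are at $x=0$ and $x=\infty$. Put $z=1-x$ and $w=z^2/(1-z)=x^{-1}-2+x$. The expansions at $x=0$ and at $x=1$ are
$$G=w^j\sum_l\tau_l\,x^l,\qquad \tau_l=\sum_{a\in B_j}\mathrm{Tr}_W\,a_la_{-l}, \tag{2.3}$$
$$G=\sum_{k\ \rm even}A_k\,z^k\,{}_2F_1(k,k;2k;z),\qquad A_k=f_W(C^j_k). \tag{2.4}$$
The second follows from (2.2) and the case $n=1$ of (2.1).

For $k>0$ the function multiplying $A_k$ in (2.4) equals $w^{k/2}\,{}_2F_1(\frac k2,\frac k2;k+\frac12;-\frac w4)$. So $G$ is invariant under $x\to1/x$, and is a polynomial $\sum_iG_iw^i$. Comparing coefficients gives
$$G_1=A_2,\qquad G_2=A_4-\tfrac1{10}A_2,\qquad G_3=A_6-\tfrac29A_4+\tfrac1{70}A_2 . \tag{2.5}$$

### Virasoro families

As a Virasoro module, $V$ is an orthogonal sum of the vacuum module and irreducible Verma modules. Let $v$ be a unit primary of weight $\Delta$, and choose a basis $Xv$ of its quasi-primary descendants at level $l$. By (2.1), $f_W(Xv)=\rho_X(h)f_W(v)$ for a polynomial $\rho_X$. If $\mathcal G$ is the Gram matrix of the basis, put
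$$K_{\Delta,l}(j,h)=\rho(j)^{T}\mathcal G^{-1}\rho(h),\qquad K_{\Delta,0}=1 .$$
Decomposing $C_k^j$ into families gives
$$A_k=\sum_{\Delta\ \rm even}K_{\Delta,k-\Delta}(j,h)\,\pi_\Delta,\qquad \pi_\Delta=f_W(\Gamma^j_\Delta),\quad \pi_0=\dim E_j\cdot\dim W . \tag{2.6}$$
Odd $\Delta$ do not occur, because $f_{E_j}$ vanishes on primaries of odd weight.

The data needed for $k\le6$ follow from the Virasoro commutators at $c=24$ and from (2.1).

| $(\Delta,l)$ | $X$ | $\rho_X(h)$ | $\mathcal G$ |
|---|---|---|---|
| $(0,2)$ | $L_{-2}$ | $h$ | $12$ |
| $(0,4)$ | $L_{-2}^2-\frac35L_{-4}$ | $h^2+\frac15h$ | $\frac{1704}5$ |
| $(0,6)$ | $X_1=L_{-3}^2-\frac85L_{-4}L_{-2}-\frac47L_{-6}$ | $-\frac45h^2-\frac2{35}h$ | $\mathcal G_0$ |
| | $X_2=L_{-2}^3-\frac95L_{-4}L_{-2}-\frac67L_{-6}$ | $h^3+\frac35h^2+\frac4{35}h$ | |
| $(2,2)$ | $L_{-2}-\frac3{10}L_{-1}^2$ | $h+\frac15$ | $\frac{82}5$ |
| $(2,4)$ | $X_3=L_{-2}L_{-1}^2-\frac52L_{-3}L_{-1}+2L_{-4}-\frac3{28}L_{-1}^4$ | $2h+\frac17$ | $\mathcal G_2$ |
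| | $X_4=L_{-2}^2-\frac32L_{-3}L_{-1}+\frac35L_{-4}$ | $h^2+\frac95h+\frac15$ | |
| $(4,2)$ | $L_{-2}-\frac16L_{-1}^2$ | $h+\frac23$ | $24$ |

Here
$$\mathcal G_0=\frac1{175}\begin{pmatrix}1476576&-80352\\-80352&2907504\end{pmatrix},\qquad \mathcal G_2=\begin{pmatrix}15642/7&7182/5\\7182/5&37914/25\end{pmatrix}.$$
To check these matrices, reduce one of the two vectors modulo the image of $L_{-1}$, using
$$X_1\equiv-\tfrac{18}5L_{-4}L_{-2},\quad X_2\equiv L_{-2}^3-\tfrac95L_{-4}L_{-2},\quad X_3\equiv9L_{-4},\quad X_4\equiv L_{-2}^2+\tfrac{18}5L_{-4}.$$
Inverting them gives
$$144\nu\,K_{0,6}(1,h)=2850h^3+3890h^2+\tfrac{3370}7h,$$
$$144\nu\,K_{0,6}(2,h)=17856h^3+\tfrac{56536}3h^2+\tfrac{55052}{21}h,$$
$$K_{2,4}(1,1)=\tfrac{19525}{3007186},\qquad K_{2,4}(1,2)=\tfrac{162595}{9021558},\qquad K_{2,4}(2,2)=\tfrac{1411771}{27064674}.$$

Now substitute (2.6) into (2.5). The result is
$$G_1=\pi_2+\tfrac{jh}{12}\,\pi_0, \tag{2.7}$$
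$$\pi_4=G_2+\tfrac{7-6h}{82}\,\pi_2+\tfrac{h(13-6h)}{1704}\,\pi_0\qquad(\text{for }j=1), \tag{2.8}$$
$$\pi_6+\beta\,\pi_4+\gamma\,\pi_2+\varepsilon\,\pi_0=G_3 , \tag{2.9}$$
where
$$\beta=K_{4,2}-\tfrac29,\qquad \gamma=K_{2,4}-\tfrac29K_{2,2}+\tfrac1{70},\qquad \varepsilon=K_{0,6}-\tfrac29K_{0,4}+\tfrac{jh}{840}.$$
The values we need are
$$\beta(1,h)=\frac{15h-38}{216},\qquad \beta(2,h)=\frac{3h-4}{27},$$
$$\gamma(1,1)=\frac{272}{214799},\qquad\gamma(1,2)=-\frac{24}{6929},\qquad\gamma(2,2)=\frac6{6929},$$
$$\varepsilon(1,h)=\frac{h(475h^2-3049h+4966)}{24\nu},\qquad \varepsilon(2,h)=\frac{2h(62h^2-217h+187)}{\nu}.$$

### The first two levels

Put $P_k^{ij}=(\Gamma^i_k,\Gamma^j_k)$ and $p_{ij}=P_2^{ij}$. For $W=E_i$ we have $\pi_k=P_k^{ij}$ and $\tau_{-l}=\sum\|a_lb\|^2$, summed over $a\in B_j$ and $b\in B_i$. The top coefficients of $G$ can therefore be read off from (2.3). Below, $a,b$ run over $B_1$ and $\phi,\psi$ over $B_2$.

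*Case $j=1$, $W=E_1$.* Here $G$ has degree at most 2, with $G_2=\tau_{-1}=N$ and $G_1-2G_2=\tau_0=t_1$. By (2.7),
$$p_{11}=t_1-\tfrac1{12}N(N-24). \tag{2.10}$$

*Case $j=1$, $W=E_2$.* Since $a_2\phi=0$, the degree is again at most 2, and
$$G_2=\tau_{-1}=\sum|(\phi,a_{-1}b)|^2=:S .$$
The vectors $a_{-1}b$ have total squared norm $N^2+N$. Since $L_2a_{-1}b=(a,b)\mathbf 1$, the part along $\omega$ is $N/12$. Since $L_1a_{-1}b=a_0b$, the part in $L_{-1}V_1$ is $t_1/2$. The remainder is $S$. Moreover $G_1-2S=\tau_0=\mathrm{Tr}_{E_2}\Omega=t_2-t_1=:R$. With (2.7) and (2.10) this gives
$$S=\tfrac{23}{24}N(N+2)-\tfrac12p_{11},\qquad R=p_{12}+\tfrac16NM-2S. \tag{2.11}$$

*Case $j=2$, $W=E_2$.* The degree is at most 4, with $G_4=\tau_{-2}=M$ and
$$G_3-4G_4=\tau_{-1}=\sum|(\phi_{-1}a,\psi)|^2 .$$
By skew symmetry $\phi_{-1}a\equiv-a_0\phi$ modulo $L_{-1}V_1$, so this sum is $R$. Thus $G_3=R+4M$.

Equations (2.8) and (2.9) now become
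$$\begin{aligned}
P_4^{11}&=N+\tfrac7{1704}N^2+\tfrac1{82}p_{11},\\
P_4^{12}&=S+\tfrac1{852}NM-\tfrac5{82}p_{12},\\
P_6^{11}&=\tfrac{23}{216}P_4^{11}-\tfrac{272}{214799}p_{11}-\tfrac{299}{3\nu}N^2,\\
P_6^{12}&=\tfrac1{27}P_4^{12}+\tfrac{24}{6929}p_{12}-\tfrac{64}\nu NM,\\
P_6^{22}&=-\tfrac2{27}P_4^{22}-\tfrac6{6929}p_{22}-\tfrac4\nu M^2+R+4M.
\end{aligned}\tag{2.12}$$

Define the four vectors
$$u=\Gamma_2^1,\qquad u'=\Gamma_2^2,\qquad \xi_4=\Gamma_4^2-233\,\Gamma_4^1,\qquad \xi_6=\Gamma_6^2+520\,\Gamma_6^1 .$$
These definitions are suggested by the meromorphic case, although nothing below depends on this. In that case the torus one-point function of a primary $v$ of weight $k=2,4,6$ is a holomorphic modular form with constant term $f_{E_1}(v)$. It vanishes for $k=2$. For $k=4$ and $k=6$ its next coefficient is $240f_{E_1}(v)$ and $-504f_{E_1}(v)$ respectively. The states $L_{-1}V_1$ account for $7f_{E_1}(v)$ and $16f_{E_1}(v)$ of these, which leaves $233$ and $-520$.

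Put
$$\Sigma=\|\xi_6\|^2+\tfrac2{27}\|\xi_4\|^2+\tfrac6{6929}\|u'\|^2 .$$
Expand the norms and use the last three lines of (2.12). The unknown quantities $P_4^{22}$ and $p_{22}$ cancel, and
$$\begin{aligned}\Sigma={}&R+4M+4P_4^{12}+32814\,P_4^{11}+\tfrac{1920}{533}p_{12}-\tfrac{435200}{1271}p_{11}\\&-\tfrac1\nu\Big(4M^2+66560\,NM+\tfrac{80849600}3N^2\Big).\end{aligned}$$
Next insert (2.11) and the first two lines of (2.12).

* The coefficient of $p_{12}$ is $1-\frac{10}{41}+\frac{1920}{533}=\frac{2323}{533}$.
* The coefficient of $p_{11}$ is $1-2+\frac{16407}{41}-\frac{435200}{1271}=\frac{72146}{1271}$.
* The remaining terms are $4M+\frac{\nu+24}6N-\frac16N(N+M)-\frac4\nu(N+M)^2$, which has $\delta$ as a factor.

We obtain
$$\Sigma=\tfrac{2323}{533}\,(u,u')+\tfrac{72146}{1271}\,\|u\|^2-\delta\Big(\frac N6+\frac{4(N+M)}\nu\Big). \tag{2.13}$$

Finally, (2.10), (2.11) and $t_2=R+t_1$ give
$$t_2+24t_1-32760N=(u,u')+26\|u\|^2+\tfrac16N\delta . \tag{2.14}$$
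Use this to eliminate $(u,u')$ from (2.13). The coefficient of $\|u\|^2$ changes sign, since $26\cdot\frac{2323}{533}=\frac{144026}{1271}$. We have proved the following.

### Theorem 1

*Every unitary vertex operator algebra with $c=24$ satisfies*
$$\begin{aligned}&\|\xi_6\|^2+\tfrac2{27}\|\xi_4\|^2+\tfrac6{6929}\|u'\|^2+\tfrac{71880}{1271}\|u\|^2\\&\qquad=\tfrac{2323}{533}\big(t_2+24t_1-32760N\big)-\delta\Big(\tfrac{476}{533}N+\tfrac{4(N+M)}\nu\Big).\end{aligned}$$
*Hence (1.2) holds, with equality if and only if $u=u'=\xi_4=\xi_6=0$.*

## 3. Modular invariance

In this section we assume that $N>0$ and that equality holds in (1.2). The four vectors then vanish, and (2.13) gives $\delta=0$, so that $M=\nu-N$. Their zero modes vanish on every module as well. This restricts the possible weights.

### Theorem 2

*The lowest weight $h$ of any irreducible ordinary $V$-module satisfies*
$$h\,\big[(N-744)(h-1)(2h-5)-768\big]=0 . \tag{3.1}$$

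### Proof

Let $W$ be the lowest weight space, and divide all traces by $\dim W$. We write $\pi_k^j$ to display the value of $j$. Positive modes kill $W$, so by (2.3) the polynomial $G$ has degree at most $j$. Also $\pi_2^1=\pi_2^2=0$. Equations (2.8) and (2.9) give
$$\pi_4^1=\tfrac{1}{1704}Nh(13-6h),$$
$$\pi_6^1=-\beta(1,h)\pi_4^1-N\varepsilon(1,h),\qquad \pi_6^2=-\beta(2,h)\pi_4^2-M\varepsilon(2,h).$$
From $\xi_4=\xi_6=0$ we have $\pi_4^2=233\pi_4^1$ and $\pi_6^2+520\pi_6^1=0$. Direct substitution shows that
$$233\beta(2,h)+520\beta(1,h)=62h-126,$$
$$520\varepsilon(1,h)-\varepsilon(2,h)=\tfrac1{213}h(11h^2-71h+116).$$
Using $M=\nu-N$ we find
$$\begin{aligned}0&=\nu\,\varepsilon(2,h)+\frac{Nh}{1704}\Big[(62h-126)(13-6h)+8(11h^2-71h+116)\Big]\\&=2h(62h^2-217h+187)-\tfrac1{12}Nh(h-1)(2h-5).\end{aligned}$$
Since $62h^2-217h+187=31(h-1)(2h-5)+32$, this is (3.1). ∎

### Theorem 3

*$V$ is strongly rational. It is either holomorphic or isomorphic to $V_{D_{24}}$.*

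### Proof

We first determine the spin-1 algebra. Let $\omega_0$ be the Sugawara vector of the abelian part of $V_1$, let $\omega_\ell$ be those of the simple ideals, and put $\omega'=\omega-\omega_0-\sum\omega_\ell$. These are commuting Virasoro vectors, so the non-zero ones are orthogonal. Now
$$u=\sum_{a\in B_1}a_{-1}a-\tfrac N{12}\omega=\Big(2-\frac N{12}\Big)\omega_0+\sum_\ell\Big(2+\frac{2g_\ell}{k_\ell}-\frac N{12}\Big)\omega_\ell-\frac N{12}\,\omega'.$$
As $u=0$ and $N>0$, we get $\omega'=0$. Furthermore, either $V_1$ is abelian with $N=24$, or it is semisimple with $g_\ell/k_\ell=N/24-1$ for all $\ell$. This is the conclusion of the first-level theorem of [1].

In the semisimple case, $V$ is a conformal extension of a tensor product of simple affine algebras at positive integer level. That product is strongly rational, and its non-vacuum irreducible modules have positive weight. A simple CFT-type conformal extension of such an algebra is strongly rational [15].

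In the abelian case, the charge zero subalgebra is the rank 24 Heisenberg algebra, because $\omega'=0$. Since $V$ is simple and unitary, its charges form a group $L\subset\mathbb R^{24}$, and each charge sector is a single Fock module. Integrality of the weights makes $L$ an even lattice, say of rank $r$. Then $V$ is the tensor product of $V_L$ with $24-r$ free bosons [16]. If $r<24$, there would be irreducible modules of every positive real weight, contradicting Theorem 2. So $V=V_L$, which is strongly rational.

We may now use the following facts about strongly rational algebras [17]. Label the irreducible modules by $i$, with $0$ for $V$. Their weights $h_i$ are rational. Their trace functions carry a representation of $SL_2(\mathbb Z)$ in which $\mathsf T_{ii}=e^{2\pi i(h_i-c/24)}$, the matrix $\mathsf S$ is symmetric, $\mathsf S^2$ is charge conjugation, and each $\mathsf S_{0i}$ is real and non-zero.

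For $c=24$, the $(0,0)$ entries of $\mathsf S^2$ and of $\mathsf S\mathsf T\mathsf S=\mathsf T^{-1}\mathsf S\mathsf T^{-1}$ give
$$\sum_i\mathsf S_{0i}^2=1,\qquad \sum_i\mathsf S_{0i}^2\,e^{2\pi ih_i}=\mathsf S_{00}. \tag{3.2}$$
If all $h_i$ vanish, then $\mathsf S_{00}=1$. The first equation then leaves no room for another module, so $V$ is holomorphic.

Suppose instead that some weight $h$ is non-zero. By (3.1), every non-zero weight equals $h$ or $\frac72-h$. Since $\sin2\pi(\frac72-h)=\sin2\pi h$, the imaginary part of (3.2) is
$$\sin(2\pi h)\sum_{h_i\ne0}\mathsf S_{0i}^2=0 .$$
Hence $s=2h-2$ is an integer, and (3.1) becomes
$$(N-744)\,s(s-3)=1536=2^9\cdot3 .$$
If 3 divided $s$ or $s-3$, then 9 would divide 1536. So neither is divisible by 3. One of them is odd, and it must be $\pm1$. Therefore $s(s-3)$ is $-2$ or $4$, which gives $N=-24$ or $N=1128$.

Thus $N=1128$, and every simple ideal has $g_\ell=46k_\ell$. In the four classical series, the smallest algebras with $g\ge46$ are $A_{45}$, $B_{24}$, $C_{45}$ and $D_{24}$. No exceptional algebra qualifies. Only $D_{24}$ has dimension at most 1128, and its dimension is exactly 1128. So $V$ extends $D_{24}$ at level 1, which is $V_{D_{24}}$.

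The four irreducible modules of $V_{D_{24}}$ are simple currents of weights $0,\frac12,3,3$. Its only proper simple extensions are obtained by adding one spinor class, and they are holomorphic. ∎

## 4. Results

We now quote the classification. There are exactly 70 strongly rational holomorphic vertex operator algebras with $c=24$ and $V_1\ne0$, distinguished by their spin-1 algebras [1–6]. They are unitary [7], and they satisfy the first two identities in (1.1) [1,2].

### Theorem 4

*Let $V$ be a unitary vertex operator algebra with $V_0=\mathbb C\mathbf 1$, $c=24$ and $N=\dim V_1>0$. The following are equivalent.*

1. *$V$ is one of the 70 holomorphic theories, or $V\cong V_{D_{24}}$.*
2. *$\dim V_2\ge196884$ and $t_1\le\frac1{12}N(N-24)$.*
3. *$\dim V_2\ge196884$ and $t_2+24t_1\le32760N$.*
4. *Equality holds in (1.2).*

### Proof

Condition 1 implies condition 2. For the holomorphic theories this was just quoted. The algebra $V_{D_{24}}$ agrees with its holomorphic extension up to weight 2, because the spinors have weight 3.

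Assume condition 2. By (2.10), $u=0$. Then (2.13) expresses the non-negative number $\Sigma$ as $-\delta$ times a positive number, so $\delta=0$. Now (2.14) gives $t_2+24t_1=32760N$, and condition 3 holds.

Under condition 3, the left side of (1.2) is non-positive and the right side is non-negative. So condition 4 holds.

Finally, condition 4 implies condition 1 by Theorem 3 and the classification. ∎

A few consequences deserve separate mention.

**The 221 combinations.** The first-level conditions of [1] leave 221 Kac–Moody algebras. Consider a unitary $c=24$ extension of one of them with no additional spin-1 currents. It has $u=0$, so by (2.13) it has at most 196884 states of weight 2. By Theorem 4 this maximum is reached for exactly 69 of the 221. In each of those cases the maximizer is unique and is the meromorphic theory, except that for $D_{24,1}$ there are two. This accounts for the observation in [1] that the second-level tests suffice: for an actual theory, the count of states already implies all the other identities.

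**A bound from the currents alone.** Completing the square in $u'$ in (2.13) gives
$$\delta\Big(\frac N6+\frac{4(N+M)}\nu\Big)\le\Big(\frac{72146}{1271}+\frac{2323^2}{984}\Big)\|u\|^2\le5541\,\|u\|^2 .$$
If $\delta>0$, the bracket on the left exceeds $(N+24)/6$. So for every unitary $V$ with $c=24$ and $N>0$,
$$\dim V_2\le196884+\frac{33246}{N+24}\Big(t_1-\frac{N(N-24)}{12}\Big).$$

**Generators.** Let $V$ be one of the 70 theories, and let $U$ be the subalgebra generated by $V_1\oplus V_2$. Then $U$ is unitary and satisfies condition 2. If $U$ is holomorphic, then $V$ is a direct sum of copies of $U$, and $V_0=\mathbb C\mathbf 1$ forces $V=U$. Hence every theory on the list is generated by its currents of spins 1 and 2, except for the $D_{24}$ Niemeier theory.

**Twenty-four free bosons.** This example checks the constants, and shows that the condition on $\dim V_2$ cannot be dropped. Here $N=24$, $M=299$, $R=0$ and $u=u'=0$. The first four lines of (2.12) give
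$$P_4^{11}=\tfrac{1872}{71},\qquad P_4^{12}=23P_4^{11},\qquad P_6^{11}=\tfrac{20930}{8319},\qquad P_6^{12}=8P_6^{11}.$$
There is only one $O(24)$-invariant primary at each of the weights 4 and 6, up to scale. So we must have $P_4^{22}=23^2P_4^{11}$ and $P_6^{22}=8^2P_6^{11}$. These values do satisfy the last line of (2.12).

## 5. Discussion

For unitary $c=24$ theories with currents, we have replaced modular invariance and finite generation by two inequalities on the first two levels. Rationality comes out as a consequence, and so does the absence of non-trivial modules. The one exception, $V_{D_{24}}$, cannot be avoided by any criterion of this kind, since it first differs from a meromorphic theory at weight 3.

Two questions are left open. The first is whether $\dim V_2\ge196884$ suffices on its own. We know no counterexample, but our identity does not decide the matter. The term $(u,u')$ in (2.13) can have the wrong sign, and the second condition in Theorem 4 is there to control it. The second concerns $N=0$. Our route to rationality passes through the currents, so we make no classification claim in that case. For strongly rational holomorphic algebras it is settled in [8].

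It would also be interesting to go beyond $c=24$. At $c=32$, modular invariance no longer forces the vector $u$ to vanish. The theories for which it does vanish are among the balanced theories studied in [18], and they are the natural place to look for an analogue of (1.2).
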